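\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{fullpage}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Lattice animals and locality]{Locality of growth constants for lattice trees and animals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the growth constants of lattice trees, bond animals and site animals exist on every infinite vertex-transitive graph and depend continuously on the graph. More precisely, the ball of radius $r$ determines each of these constants up to an error $O(r^{-1+\epsilon})$, uniformly over all infinite transitive graphs of a given degree. No assumption on growth, amenability or unimodularity is needed. In contrast, the growth constant of bond animals counted by vertices rather than edges is not local: it is continuous at every amenable graph but discontinuous at regular trees of large degree.

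\smallskip
\noindent{\bf MSC classes:} 05A16, 05C25, 05C30, 20F65, 82B41
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A guiding principle in statistical mechanics separates the numerical invariants of a lattice model into two kinds. Critical exponents should reflect only the large-scale geometry of the underlying graph. Critical points should reflect only its local geometry, provided that the graph is large enough to have a phase transition.

For percolation on transitive graphs, the second half of this principle is Schramm's locality conjecture \cite{BNP}, which was proved by P. Easo and T. Hutchcroft \cite{EH}. The same question has been raised for other models \cite[Section 1.4]{MT}, \cite[Section 7]{GLsurvey}. For instance, I. Benjamini asked it for self-avoiding walks, which model linear polymers. This paper concerns the standard models of branched polymers, namely lattice trees and lattice animals.

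Let $\G_d$ be the set of infinite, connected, vertex-transitive simple graphs of degree $d$, each with a root $o$. Two such graphs \emph{agree up to radius $r$} if the subgraphs induced on their balls of radius $r$ about the root are isomorphic as rooted graphs. A sequence $G_i$ \emph{converges locally} to $G$ if, for every $r$, the graphs $G_i$ and $G$ agree up to radius $r$ for all large $i$.

A \emph{bond animal} in $G$ is a finite connected subgraph, and a \emph{lattice tree} is a bond animal without cycles. The \emph{size} of either is its number of edges. A \emph{site animal} is a finite connected induced subgraph, and it will be convenient to define its size as its number of vertices minus one. In each of these three models, let $a_n(G)$ be the number of objects of size $n$ that contain $o$. The \emph{growth constant} of the model is
\[
\lambda(G) := \limsup_{n\to\infty} a_n(G)^{1/n}.
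\]
Its reciprocal is the critical point of the generating function $\sum_n a_n(G)z^n$. The locality problem takes the following form.

\begin{ques}\label{ques:main}
If $G_i$ converges locally to $G$ in $\G_d$, does $\lambda(G_i)$ converge to $\lambda(G)$?
\end{ques}

Some global input is needed, because the growth constant of a finite graph is zero. We show that infiniteness is enough, and we obtain a rate of convergence.

\begin{theorem}\label{thm:main}
For each $d\ge2$ and $0<\epsilon<1$ there exists $C>0$ such that the following holds for lattice trees, bond animals and site animals. If $G,G'\in\G_d$ agree up to radius $r\ge1$, then
\[
|\lambda(G)-\lambda(G')|\le \frac{C}{r^{1-\epsilon}}.
\]
In particular, Question \ref{ques:main} has a positive answer in all three models.
\end{theorem}

This follows from a two-sided estimate for the counting function, with constants that do not depend on the graph.

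\begin{theorem}\label{thm:count}
For each $d\ge2$ and $0<\epsilon<1$ there exists $C>0$ such that, in each of the three models,
\[
e^{-Cn^{\epsilon}}\,\lambda(G)^n\le a_n(G)\le e^{Cn^{\epsilon}}\,\lambda(G)^n
\]
for all $G\in\G_d$ and all $n\ge0$. In particular, $a_n(G)^{1/n}$ converges to $\lambda(G)$.
\end{theorem}

One cannot take $\epsilon=0$ in Theorem \ref{thm:count}, since $a_n(\Z)=n+1$. As applications, the growth constants of graphs in $\G_d$ form a compact set, and the growth constants of a Cayley graph are computable whenever the group has solvable word problem. See Corollary \ref{cor:applications}.

A fourth model is also in common use, in which bond animals are counted by their vertices \cite{MSW}. Let $a_n^{*}(G)$ be the number of connected subgraphs with $n+1$ vertices that contain $o$, and let $\lambda^{*}(G)$ be the corresponding growth constant. Here the answer changes. Recall that $G$ is \emph{amenable} if it has finite vertex sets whose edge boundary is an arbitrarily small fraction of their cardinality.

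\begin{theorem}\label{thm:vertex}
For every $G\in\G_d$, the sequence $a_n^{*}(G)^{1/n}$ converges to $\lambda^{*}(G)$. With respect to local convergence, the function $\lambda^{*}:\G_d\to\R$ is
\begin{enumerate}
\item lower semicontinuous everywhere,
\item continuous at every amenable graph, and
\item discontinuous at the $d$-regular tree if $d\ge14$.
\end{enumerate}
\end{theorem}

In item (2), the approximating graphs need not be amenable.

\subsection{Context and related results}\label{subsection:context}

On Euclidean lattices, the existence of the growth constant goes back to D. Klarner for site animals \cite{Klarner} and to D. Klein for trees \cite{Klein}. Both use concatenation: one object is translated so that its first vertex lies next to the last vertex of another. N. Madras sharpened the resulting upper bound by a power of $n$ \cite{Madras}. In the other direction, E. J. Janse van Rensburg obtained a lower bound of the form $\lambda^n e^{-C(\log n)^2}$ for trees in Euclidean lattices by cutting them into pieces \cite{JvR}. The cutting argument in Section \ref{section:locality} follows this idea. On Euclidean lattices these bounds are stronger than Theorem \ref{thm:count}, whose point is that it holds on every transitive graph with uniform constants.

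Beyond the Euclidean setting, Madras and C. Wu studied trees and animals on hyperbolic lattices \cite{MW}. A. Georgakopoulos and C. Panagiotis related the growth constants of animals and interfaces to percolation \cite{GP}. We know of no earlier locality theorem for lattice trees or animals.

The closest precedent is the theorem of G. Grimmett and Z. Li \cite{GL}, who proved locality of the connective constant of self-avoiding walks among graphs that carry suitable height functions. A height function comes from a homomorphism to $\Z$ defined on a quasi-transitive group of automorphisms, and it stands in for a Euclidean coordinate. Many transitive graphs have none. We use height functions only when a ball of the relevant radius is small. In that case they are supplied by the structure theorem of R. Tessera and M. Tointon \cite{TT}, which rests on the work of E. Breuillard, B. Green and T. Tao \cite{BGT}. The idea of attacking a locality problem by separating scales of fast and slow growth with this theorem comes from percolation; see \cite{CMT} and \cite{EH}.

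\subsection{Strategy}\label{subsection:strategy}

Consider first two lattice trees $A$ and $B$ in $\Z^2$, of sizes $m$ and $n$. Translate $B$ so that a lowest vertex of $B$ lies two units above a highest vertex of $A$, and join these vertices by a path. The result is a tree of size $m+n+2$. Once the path is marked, this tree determines $A$ and the translate of $B$. Hence $a_ma_n\le a_{m+n+2}$ up to a polynomial factor.

On a general transitive graph there is no notion of a highest vertex. However, a branched object may be extended from any of its vertices. It therefore suffices to find an automorphism $\gamma$ such that $\gamma B$ misses $A$ and comes close to it somewhere. Suppose that $A$ and $B$ have at most $N$ vertices, and look at the ball of radius $r\approx N^\epsilon$. There are two cases.
\begin{enumerate}
\item The ball has far more than $N^2$ vertices. Move a vertex of $B$ to a random point within distance $r$ of a vertex of $A$. There are only $N^2$ possible collisions, so some choice avoids them all.
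\item The ball has $O(N^2)$ vertices. Its volume is then polynomial in its radius. The structure theorem gives a height function, and the Euclidean construction applies.
\end{enumerate}
We do not need to know which case occurs, and the answer may change with $N$. In either case the connecting path has length $O(N^\epsilon)$, which is short enough to be forgotten at little cost.

There is one complication. When vertex stabilizers are large, exponentially many different $B$'s may be sent to the same $\gamma B$. We therefore find a set of suitable automorphisms whose Haar measure is bounded below (Proposition \ref{prop:place}), and we average over it. This also takes care of nonunimodular graphs.

Concatenation shows that $\log a_n$ is almost superadditive. Cutting an object into two parts of comparable size, and concatenating to adjust the sizes, shows that it is almost subadditive. An almost additive sequence stays close to a linear one. Thus $\lambda(G)$ is nearly determined by the single number $a_r(G)$, which can be read from the ball of radius $r$.

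For $a_n^*$, concatenation still works but cutting does not. The edges between the two parts carry information without contributing to the size. Near an amenable graph we can arrange that there are few such edges. Near a tree, finite regular subgraphs of large girth prevent this.

\section{Preliminaries}\label{section:prelim}

Throughout, $G\in\G_d$. We write $d_G$ for the graph metric and $V(r)$ for the number of vertices in a ball of radius $r$. For a subgraph $A$, the notations $x\in A$ and $\#A$ refer to its vertex set.

\begin{dfn}\label{dfn:cluster}
We use the word \emph{cluster} for the objects in any one of the following models.
\begin{itemize}
\item[(T)] A cluster of size $n$ is a subtree with $n$ edges.
\item[(B)] A cluster of size $n$ is a connected subgraph with $n$ edges.
\item[(S)] A cluster of size $n$ is a connected induced subgraph with $n+1$ vertices.
\item[(V)] A cluster of size $n$ is a connected subgraph with $n+1$ vertices.
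\end{itemize}
Once a model is chosen, $\A_n$ denotes the set of clusters of size $n$ that contain $o$, and $a_n:=\#\A_n$.
\end{dfn}

Thus $a_n=a_n^*(G)$ in model (V). A cluster of size $n$ has at most $n+1$ vertices, and it lies in the ball of radius $n$ about any of them. Consequently, graphs that agree up to radius $r$ have the same $a_n$ for $n\le r$. We have $a_0=1$, and geodesic segments show that $a_n\ge1$ for all $n$.

In models (T) and (B), a cluster in $\A_n$ is traced out by a walk of length $2n$ from $o$. A site animal is determined by any of its spanning trees. Hence
\begin{equation}\label{eqn:crude}
a_n\le d^{2n}\ \text{ in models (T), (B), (S)},\qquad a_n\le 2^{d(n+1)}d^{2n}\ \text{ in model (V)}.
\end{equation}

\begin{fact}\label{fact:step}
Let $D:=d2^d$. In each of the four models, $a_{n+1}\le D(n+1)a_n$ for all $n\ge0$.
\end{fact}

\begin{proof}
Let $A\in\A_{n+1}$. In models (T) and (B), delete an edge that lies on a cycle of $A$ if there is one, and otherwise delete a leaf other than $o$. In models (S) and (V), take a spanning tree of $A$ and a leaf of it other than $o$, and delete that vertex from $A$. In each case we obtain an element of $\A_n$. Given this element, there are at most $d(n+1)$ choices for the deleted edge or vertex. In model (V) there are at most $2^d$ further choices for the edges at the deleted vertex.
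\end{proof}

Let $\Gamma:=\Aut(G)$, with the topology of pointwise convergence. This is a locally compact group in which each vertex stabilizer $\Gamma_x$ is compact and open. Let $\mu$ be the left Haar measure with $\mu(\Gamma_o)=1$. The automorphisms that send $x$ to $y$ form a left coset of $\Gamma_x$, so
\begin{equation}\label{eqn:haar}
\mu\{\gamma\in\Gamma:\gamma x=y\}=\mu(\Gamma_x)\qquad\text{for all vertices $x$ and $y$}.
\end{equation}
When $\Gamma$ is not unimodular, the right-hand side depends on $x$.

Our main external input is the following part of the structure theorem of Tessera and Tointon.

\begin{thm}[{\cite[Corollary 2.4]{TT}}]\label{thm:TT}
For each $k\ge1$ there exists an integer $K=K(k)\ge1$ with the following property. Let $G$ be a connected, locally finite, vertex-transitive graph such that $V(r)\le r^k$ for some integer $r\ge K$. Then $\Gamma=\Aut(G)$ has a normal subgroup $H$ such that
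\begin{enumerate}
\item the orbits of $H$ on the vertices are finite;
\item $\Gamma/H$ acts faithfully on the set of these orbits, with finite stabilizers;
\item $\Gamma/H$ is finitely generated and has a nilpotent subgroup of index at most $K$.
\end{enumerate}
\end{thm}

From now on, constants denoted by $C,C_0,C_1,\ldots$ depend only on $d$ and $\epsilon$.

\section{Finite sets and their translates}\label{section:place}

In this section we show that a finite set has many translates that lie near another finite set without touching it. For nonempty finite vertex sets $A,B$ and $R>0$, let
\[
X_R(A,B):=\big\{\gamma\in\Gamma: 2\le d_G(A,\gamma B)\le R\big\}.
\]
This is an open subset of $\Gamma$. The first lemma treats scales of fast growth. It is a Haar measure version of the classical separation argument for permutation groups \cite{BBMN}.

\begin{lem}\label{lem:fast}
Suppose that $o\in B$ and that $V(r)>(d+1)\cdot\#A\cdot\#B$. Then $\mu(X_r(A,B))\ge1$.
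\end{lem}

\begin{proof}
Choose $b\in B$ for which $w:=\mu(\Gamma_b)$ is largest. Since $o\in B$, we have $w\ge1$. Fix $a\in A$ and put
\[
Y:=\{\gamma:d_G(a,\gamma b)\le r\},\qquad Z:=\{\gamma:d_G(A,\gamma B)\le1\}.
\]
By Equation \ref{eqn:haar}, $\mu(Y)=V(r)w$. An element of $Z$ sends some vertex of $B$ into the $1$-neighborhood of $A$, which has at most $(d+1)\#A$ vertices. Equation \ref{eqn:haar} and the choice of $b$ give $\mu(Z)\le(d+1)\cdot\#A\cdot\#B\cdot w$. Since $V(r)$ is an integer, it follows that $\mu(Y\setminus Z)\ge w\ge1$. Finally, $Y\setminus Z\subseteq X_r(A,B)$.
\end{proof}

The second lemma treats scales of slow growth. Here it is essential that $G$ is infinite.

\begin{lem}\label{lem:slow}
Suppose that the conclusion of Theorem \ref{thm:TT} holds for $G\in\G_d$ with the constant $K$. Then $\mu(X_{4K}(A,B))\ge1/K$ for all nonempty finite vertex sets $A$ and $B$.
\end{lem}

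\begin{proof}
We first check that $\mu$ is right invariant. By item (2), $H$ is the kernel of the action of $\Gamma$ on the set of $H$-orbits, so $H$ is closed. It has finite index in the setwise stabilizer of the finite set $Ho$, which is compact and open. Hence $H$ is compact and open. Since $\mu(H\gamma)=\mu(\gamma H)=\mu(H)$ for every $\gamma\in\Gamma$, the modular function of $\Gamma$ is trivial.

Next, we construct a height function. Let $\Lambda\le\Gamma$ be the preimage of the nilpotent subgroup in item (3). It is open and has index at most $K$. In particular, $\Lambda_o:=\Lambda\cap\Gamma_o$ satisfies $\mu(\Lambda_o)\ge1/K$. The group $\Gamma/H$ is infinite, because it acts transitively on the infinite set of $H$-orbits. Thus $\Lambda/H$ is an infinite finitely generated nilpotent group, and so it surjects onto $\Z$. Let $\chi:\Lambda\to\Z$ be the resulting epimorphism. By item (2), the image of $\Lambda_o$ in $\Lambda/H$ is finite, so $\chi$ vanishes on $\Lambda_o$. We may therefore define a function $\eta$ on the orbit $O:=\Lambda o$ by $\eta(\gamma o):=\chi(\gamma)$. It satisfies
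\[
\eta(\gamma x)=\chi(\gamma)+\eta(x)\qquad(\gamma\in\Lambda,\ x\in O).
\]

The group $\Lambda$ has at most $K$ orbits on the vertices, and the distance to $O$ is constant on each of them. Since $G$ is connected, every vertex is within distance $K-1$ of $O$. Take a path between two points of $O$ with different heights, and replace each of its vertices by a nearest point of $O$. Two consecutive points of the new sequence have different heights, and they are at most $2K-1$ apart. Translating the lower one to $o$, we obtain $s\in\Lambda$ such that
\[
\chi(s)>0,\qquad d_G(o,so)\le2K.
\]

Now define the nonempty finite sets
\[
\widehat A:=\{x\in O:d_G(x,A)\le K\},\qquad \widehat B:=\{x\in O:d_G(x,B)\le K\}.
\]
Choose $\alpha,\beta\in\Lambda$ such that $\alpha o$ is a highest point of $\widehat A$ and $\beta o$ is a lowest point of $\widehat B$. We claim that
\begin{equation}\label{eqn:coset}
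\alpha s\Lambda_o\beta^{-1}\subseteq X_{4K}(A,B).
\end{equation}
Let $\gamma$ belong to the left-hand side. The minimum of $\eta$ on $\gamma\widehat B$ equals $\chi(\gamma)+\chi(\beta)=\chi(\alpha)+\chi(s)$. This exceeds $\chi(\alpha)$, the maximum of $\eta$ on $\widehat A$. Hence $\widehat A$ and $\gamma\widehat B$ are disjoint. If some $y\in A$ were within distance $1$ of $\gamma B$, then a point of $O$ within distance $K-1$ of $y$ would belong to both sets. We conclude that $d_G(A,\gamma B)\ge2$. On the other hand, $\gamma\beta o=\alpha so$, and so
\[
d_G(A,\gamma B)\le d_G(A,\alpha o)+d_G(\alpha o,\alpha so)+d_G(\gamma\beta o,\gamma B)\le4K.
\]
This proves Display \ref{eqn:coset}. As $\mu$ is invariant on both sides, the set $\alpha s\Lambda_o\beta^{-1}$ has measure $\mu(\Lambda_o)\ge1/K$.
\end{proof}

\begin{prop}\label{prop:place}
For each $d\ge2$ and $0<\epsilon<1$ there exists $C_0\ge1$ such that the following holds. Let $G\in\G_d$, and let $A$ and $B$ be nonempty sets of at most $N$ vertices each, with $o\in B$. Then
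\[
\mu\big(X_R(A,B)\big)\ge\frac1{C_0}\qquad\text{for }R:=C_0N^\epsilon.
\]
\end{prop}

\begin{proof}
Let $k:=\lceil2/\epsilon\rceil$, let $K=K(k)$ be as in Theorem \ref{thm:TT}, and let
\[
r:=\max\Big\{K,\ \big\lceil\big((d+1)N^2\big)^{1/k}\big\rceil\Big\}\le(K+d+2)N^\epsilon.
\]
If $V(r)>r^k$, then $V(r)>(d+1)N^2$ and Lemma \ref{lem:fast} applies. Otherwise Theorem \ref{thm:TT} and Lemma \ref{lem:slow} apply. In both cases we may take $C_0:=4K+d+2$.
\end{proof}

\section{Concatenation of clusters}\label{section:concat}

We now turn Proposition \ref{prop:place} into an inequality between counts. The results of this section hold in all four models.

\begin{prop}\label{prop:concat}
For each $d\ge2$ and $0<\epsilon<1$ there exists $C_1>0$ such that, for every $G\in\G_d$ and all $m,n\ge0$,
\[
a_ma_n\le e^{C_1(m+n)^\epsilon}\,a_{m+n}.
\]
\end{prop}

\begin{proof}
We may assume that $N:=m+n\ge1$. Let $C_0$ be the constant of Proposition \ref{prop:place} for the exponent $\epsilon/2$, and put $R:=C_0(N+1)^{\epsilon/2}$. Let $\mathcal P$ be the set of pairs $(A,B')$ such that $A\in\A_m$, $B'$ is a cluster of size $n$, and $2\le d_G(A,B')\le R$. We will bound $\#\mathcal P$ from both sides.

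For the lower bound, fix $A\in\A_m$. We have
\[
\sum_{B\in\A_n}\mu\big(X_R(A,B)\big)=\sum_{B':\,(A,B')\in\mathcal P}\ \sum_{B\in\A_n}\mu\{\gamma:\gamma B=B'\}.
\]
For a given $B'$, the sets in the inner sum are disjoint, and their union is $\{\gamma:\gamma o\in B'\}$. By Equation \ref{eqn:haar}, this union has measure $\#B'\le n+1$. We now sum over $A$ and apply Proposition \ref{prop:place} to each term on the left. This gives
\begin{equation}\label{eqn:lowerP}
a_ma_n\le C_0(n+1)\cdot\#\mathcal P.
\end{equation}

For the upper bound, let $(A,B')\in\mathcal P$. Choose a shortest path $P$ from $A$ to $B'$, and let $\ell\in[2,R]$ be its length. The interior vertices of $P$ lie outside $A\cup B'$. Let $U:=A\cup P\cup B'$; in model (S), let $U$ be the subgraph induced on this union. Then $U$ is connected, and it is a tree in model (T). In models (T) and (B) it has $N+\ell$ edges. In models (S) and (V) it has $(m+1)+(n+1)+(\ell-1)=N+\ell+1$ vertices. Hence $U\in\A_{N+\ell}$ in every model.

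The pair $(U,P)$ determines $(A,B')$. Indeed, no edge of $G$ joins $A$ to $B'$, and every edge of $P$ contains an interior vertex of $P$. Deleting these interior vertices from $U$ therefore leaves exactly the two components $A$ and $B'$, and $A$ is the one that contains $o$.

Given $U$ and $\ell$, there are at most $(N+\ell+1)d^\ell$ choices for $P$. Moreover, Fact \ref{fact:step} gives $a_{N+\ell}\le(D(N+R))^\ell a_N$. It follows that
\begin{equation}\label{eqn:upperP}
\#\mathcal P\le\sum_{2\le\ell\le R}(N+\ell+1)\,d^\ell a_{N+\ell}\le R\,(N+R+1)\big(dD(N+R)\big)^R\,a_N.
\end{equation}
By Inequalities \ref{eqn:lowerP} and \ref{eqn:upperP}, there are constants $C$ and $C_1$ such that
\[
\log\frac{a_ma_n}{a_N}\le C(N+1)^{\epsilon/2}\log(N+2)\le C_1N^\epsilon.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:upper}
In each of the four models, $a_n^{1/n}$ converges to a finite limit $\lambda\ge1$. Moreover, for each $0<\epsilon<1$ there exists $C_2=C_2(d,\epsilon)$ such that $a_n\le e^{C_2n^\epsilon}\lambda^n$ for all $n\ge0$.
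\end{cor}

\begin{proof}
Apply Lemma \ref{lem:sequence}(1) to $f(n):=\log a_n$. Its hypotheses hold by Display \ref{eqn:crude} and Proposition \ref{prop:concat}.
\end{proof}

\section{Locality of growth constants}\label{section:locality}

In this section the model is (T), (B) or (S), and we write $f(n):=\log a_n$. We begin by cutting a cluster into two parts of comparable size.

\begin{lem}\label{lem:cut}
For each $N\ge2$ there exist integers $i\le j\le2N/3$ with $i+j=N$ such that
\[
f(N)\le f(i)+f(j)+2\log(N+1).
\]
\end{lem}

\begin{proof}
To each $U\in\A_N$ we associate an abstract tree $T$ with $N$ edges and a map $T\to U$. In model (T), take $T=U$. In model (S), take a spanning tree of $U$. In model (B), start with a spanning tree of $U$, and for each remaining edge $xy$ of $U$ attach a new leaf at $x$ that maps to $y$. In this last case the map is bijective on edges.

By Lemma \ref{lem:tree}, $T$ is the union of two edge-disjoint subtrees with a common vertex, each having between $N/3$ and $2N/3$ edges. Take their images in $U$; in model (S), take the subgraphs induced on these images. We obtain two clusters with a common vertex, whose sizes equal the numbers of edges of the two subtrees. Together they determine $U$.

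One of these clusters contains $o$. If its size is $i$, there are at most $a_i$ choices for it, at most $i+1$ choices for the common vertex, and at most $a_{N-i}$ choices for the other cluster. Hence
\[
a_N\le\sum_{N/3\le i\le2N/3}(i+1)\,a_ia_{N-i}\le(N+1)^2\max_{N/3\le i\le2N/3}a_ia_{N-i}.\qedhere
\]
\end{proof}

Lemma \ref{lem:cut} does not let us prescribe the sizes of the parts. We correct this by concatenation.

\begin{prop}\label{prop:sub}
For each $d\ge2$ and $0<\epsilon<1$ there exists $C_3>0$ such that, for every $G\in\G_d$ and all $m,n\ge0$,
\[
f(m+n)\le f(m)+f(n)+C_3(m+n)^\epsilon.
\]
\end{prop}

\begin{proof}
Let $C_1$ be as in Proposition \ref{prop:concat}. Choose $C$ such that $C_1N^\epsilon+2\log(N+1)\le CN^\epsilon$ for all $N\ge1$, and put $C_3:=C/(1-(2/3)^\epsilon)$. We induct on $N:=m+n$. The cases $N\le1$ hold because $f(0)=0$.

Let $N\ge2$. By symmetry we may assume that $m\ge n$. Take $i$ and $j$ from Lemma \ref{lem:cut}. Then $i\le N/2\le m$ and $j=(m-i)+n\le2N/3$. We have
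\[
\begin{aligned}
f(N)&\le f(i)+f(j)+2\log(N+1)\\
&\le f(i)+f(m-i)+f(n)+C_3(2N/3)^\epsilon+2\log(N+1)&&(\text{by induction})\\
&\le f(m)+f(n)+C_1N^\epsilon+C_3(2N/3)^\epsilon+2\log(N+1)&&(\text{by Proposition \ref{prop:concat}})\\
&\le f(m)+f(n)+C_3N^\epsilon.
\end{aligned}
\]
This completes the induction.
\end{proof}

We can now prove the first two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:count}]
Propositions \ref{prop:concat} and \ref{prop:sub} give
\[
|f(m+n)-f(m)-f(n)|\le\max\{C_1,C_3\}\,(m+n)^\epsilon
\]
for all $m,n\ge0$. By Lemma \ref{lem:sequence}(2), there exists $C=C(d,\epsilon)$ such that
\begin{equation}\label{eqn:approx}
\Big|\frac{\log a_n(G)}{n}-\log\lambda(G)\Big|\le\frac{C}{n^{1-\epsilon}}\qquad(n\ge1).
\end{equation}
This is the desired estimate for $n\ge1$, and the case $n=0$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
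If $G$ and $G'$ agree up to radius $r$, then $a_r(G)=a_r(G')$. Inequality \ref{eqn:approx}, applied to both graphs with $n=r$, gives
\[
|\log\lambda(G)-\log\lambda(G')|\le\frac{2C}{r^{1-\epsilon}}.
\]
Both growth constants lie in $[1,d^2]$ by Display \ref{eqn:crude}. Hence $|\lambda(G)-\lambda(G')|\le2Cd^2/r^{1-\epsilon}$.
\end{proof}

\begin{cor}\label{cor:applications}
The following hold for lattice trees, bond animals and site animals.
\begin{enumerate}
\item For each $d$, the set $\{\lambda(G):G\in\G_d\}$ is compact.
\item If $G$ is the Cayley graph of an infinite group with solvable word problem, with respect to any finite generating set, then $\lambda(G)$ is a computable real number.
\end{enumerate}
\end{cor}

\begin{proof}
By a diagonal argument, every sequence in $\G_d$ has a subsequence that converges locally to an infinite connected $d$-regular graph. In the limit graph, any two balls of the same radius are isomorphic as rooted graphs, so a second diagonal argument shows that it is transitive. Thus $\G_d$ is compact, and item (1) follows from Theorem \ref{thm:main}.

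For item (2), a solution of the word problem lets us construct the ball of radius $n$ and hence compute $a_n(G)$. Fix an integer $C$ for which Inequality \ref{eqn:approx} holds with $\epsilon=1/2$. That inequality then approximates $\log\lambda(G)$ to any prescribed accuracy.
\end{proof}

\section{Bond animals counted by vertices}\label{section:vertex}

In this section we work in model (V) and prove Theorem \ref{thm:vertex}. The convergence of $a_n^*(G)^{1/n}$ is part of Corollary \ref{cor:upper}.

\subsection{Lower semicontinuity}

Let $G_i$ converge locally to $G$, and fix $n\ge1$. For all large $i$ we have $a_n^*(G_i)=a_n^*(G)$. Corollary \ref{cor:upper} with $\epsilon=1/2$ therefore gives
\[
\liminf_{i\to\infty}\log\lambda^*(G_i)\ge\frac{\log a_n^*(G)}{n}-\frac{C_2}{\sqrt n}.
\]
Letting $n$ tend to infinity proves Theorem \ref{thm:vertex}(1).

\subsection{Amenable limits}

The next lemma takes the place of Lemma \ref{lem:cut}. It is the familiar passage from almost invariant measures to hyperfinite partitions, arranged so that it uses only a finite ball.

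\begin{lem}\label{lem:hyperfinite}
Let $G\in\G_d$ be amenable and let $\delta>0$. There exists $r$ such that the following holds for every $G'\in\G_d$ that agrees with $G$ up to radius $r$. From any subgraph of $G'$ with $N$ vertices one can delete at most $\delta N/2$ edges so that every remaining component has at most $r$ vertices.
\end{lem}

\begin{proof}
On any graph in $\G_d$, let $P$ be the transition operator of the lazy simple random walk, which stays put with probability $1/2$. Put $p_k:=P^k(o,o)$. For a given $k$, consider the nonnegative unit vectors $v_x:=P^k(x,\cdot)/\sqrt{p_{2k}}$ in $\ell^2$. Since $p_{2k+1}=\frac12p_{2k}+\frac1{2d}\sum_{y\sim x}P^{2k}(x,y)$, we have
\begin{equation}\label{eqn:reiter}
\sum_{y\sim x}\|v_x-v_y\|_2^2=4d\Big(1-\frac{p_{2k+1}}{p_{2k}}\Big)\qquad\text{for every vertex $x$}.
\end{equation}

On the amenable graph $G$, Kesten's criterion \cite[Section 6.2]{LP} states that $p_{2k}^{1/k}\to1$. Hence $p_{2k+2}/p_{2k}$ is arbitrarily close to $1$ for suitable $k$. The operator $P$ is a positive semidefinite contraction, so $p_{2k+2}\le p_{2k+1}\le p_{2k}$. We can thus fix $k$ such that the right-hand side of Equation \ref{eqn:reiter} is at most $(\delta/2d)^2$ on $G$. Let $r:=\max\{2k+1,V(k)\}$, where $V$ is the volume function of $G$.

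Now let $G'$ agree with $G$ up to radius $r$. The numbers $p_{2k}$, $p_{2k+1}$ and $V(k)$ are the same on both graphs. On $G'$, the probability measure $\nu_x:=v_x^2$ is supported in the ball of radius $k$ about $x$. For adjacent $x$ and $y$, the Cauchy--Schwarz inequality gives
\[
\|\nu_x-\nu_y\|_1\le2\|v_x-v_y\|_2\le\delta/d.
\]

Let $U$ be a subgraph of $G'$ with $N$ vertices, and let $W$ be the finite set of vertices within distance $k$ of $U$. We sample from the measures $\nu_x$ simultaneously, as in \cite{KT}. Let $(z_i,t_i)$, $i\ge1$, be independent uniform points of $W\times[0,1]$. Give each $x\in U$ the label
\[
c(x):=\min\{i:t_i<\nu_x(z_i)\}.
\]
For adjacent $x,y\in U$, the probability that $c(x)\neq c(y)$ is
\[
\frac{\|\nu_x-\nu_y\|_1}{\sum_z\max\{\nu_x(z),\nu_y(z)\}}\le\frac\delta d.
\]
Since $U$ has at most $dN/2$ edges, there is an outcome in which at most $\delta N/2$ of them have differently labeled endpoints. Delete these edges. All vertices with label $i$ lie within distance $k$ of $z_i$, so each remaining component has at most $V(k)\le r$ vertices.
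\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vertex}(2)]
Let $G$ be amenable and let $0<\delta<1/2$. Take $r$ from Lemma \ref{lem:hyperfinite}, and let $G'$ agree with $G$ up to radius $r$. Fix an ordering of the vertices of $G'$. For each vertex and each size, fix also an ordering of the clusters of that size that contain the vertex.

We will encode a connected subgraph $U$ of $G'$ that has $N$ vertices and contains $o$. Let $E$ be a set of edges given by Lemma \ref{lem:hyperfinite}. Deleting $E$ leaves $t+1$ components, where $t\le\#E\le\delta N/2$. We list them as $U_0,\ldots,U_t$, with roots $x_i\in U_i$, by the following rule. Start with $x_0:=o$. Given $U_0,\ldots,U_{i-1}$, list their vertices component by component, and at each vertex list its $d$ outgoing edges in $G'$, using the fixed ordering throughout. Take the first edge in this list that belongs to $E$ and leaves $U_0\cup\cdots\cup U_{i-1}$. Let $x_i$ be its endpoint, and let $U_i$ be the component of $x_i$. Since $U$ is connected, this rule reaches every component.

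Put $N_i:=\#U_i\le r$. We record three pieces of data:
\begin{enumerate}
\item the composition $N=N_0+\cdots+N_t$;
\item the positions, in the final list of $dN$ outgoing edges, of those that belong to $E$;
\item for each $i$, the position of $U_i$ among the clusters of size $N_i-1$ that contain $x_i$.
\end{enumerate}
These data determine $U_0,x_1,U_1,\ldots,x_t,U_t$ in turn, and then $E$. Hence they determine $U$.

Let $h(\delta):=-\delta\log\delta-(1-\delta)\log(1-\delta)$. A set with $M$ elements has at most $e^{Mh(\delta)}$ subsets of cardinality at most $\delta M$. There are therefore at most $e^{Nh(\delta)}$ possibilities for item (1) and at most $e^{dNh(\delta)}$ for item (2). For item (3), note that $a^*_{N_i-1}(G')=a^*_{N_i-1}(G)$. By Corollary \ref{cor:upper} with $\epsilon=1/2$, the number of possibilities is at most
\[
\prod_{i=0}^t\lambda^*(G)^{N_i}e^{C_2\sqrt{N_i}}\le\lambda^*(G)^N e^{C_2\sqrt{(t+1)N}}\le\lambda^*(G)^Ne^{C_2\sqrt{(\delta N+1)N}}.
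\]
Letting $N$ tend to infinity, we obtain
\[
\log\lambda^*(G')\le\log\lambda^*(G)+(d+1)h(\delta)+C_2\sqrt\delta.
\]
Since $\delta$ is arbitrary, $\lambda^*$ is upper semicontinuous at $G$. Together with Theorem \ref{thm:vertex}(1), this proves continuity.
\end{proof}

\subsection{Failure of locality at regular trees}

\begin{proof}[Proof of Theorem \ref{thm:vertex}(3)]
Let $T_d$ be the $d$-regular tree. A subtree with $n$ edges has exactly $(d-1)n+d$ edges of $T_d$ incident to its vertices. Breadth-first search from $o$ examines these edges one at a time, and the subtree is determined by the $n$ steps at which an edge is accepted. Therefore
\[
a_n^*(T_d)\le\binom{(d-1)n+d}{n},\qquad\lambda^*(T_d)\le e(d-1).
\]

Let $F$ be the free product of $d-1$ groups of order two, with its standard generators. Since $F$ is residually finite, for each $r$ it has a finite quotient $Q$ into which the ball of radius $2r+2$ injects. Let $G_r$ be the Cayley graph of $Q*(\Z/2\Z)$ with respect to the $d$ generating involutions. Each coset of $Q$ spans a connected $(d-1)$-regular graph on $M:=\#Q$ vertices, and every edge between different cosets is a bridge. Hence $G_r$ has no cycle of length at most $2r+1$, and it agrees with $T_d$ up to radius $r$.

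Fix a spanning tree of a coset. Adding any subset of the other $(d-1)M/2-(M-1)$ edges of the coset gives a connected spanning subgraph. There are thus at least $2^{(d-3)M/2}$ such subgraphs. For each $j$, choose $j$ cosets whose union is connected and contains $o$. Keep the bridges between them, and choose a connected spanning subgraph in each. This shows that
\[
a^*_{jM-1}(G_r)\ge2^{(d-3)jM/2},\qquad\lambda^*(G_r)\ge2^{(d-3)/2}.
\]
For $d=14$ we have $2^{(d-3)/2}>45>e(d-1)$, and the ratio $2^{(d-3)/2}/(d-1)$ increases with $d$ in this range. Hence $\lambda^*(G_r)$ does not converge to $\lambda^*(T_d)$ when $d\ge14$.
\end{proof}

\appendix

\section{Facts about trees and sequences}\label{appendix}

The two lemmas below are standard. We include them to fix the constants.

\begin{lem}\label{lem:tree}
A tree with $N\ge2$ edges is the union of two edge-disjoint subtrees with a common vertex, each having at least $N/3$ edges.
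\end{lem}

\begin{proof}
Among all decompositions into two edge-disjoint subtrees $T_1,T_2$ with a common vertex $v$, choose one in which the number $i$ of edges of the smaller part $T_1$ is largest. Splitting at a vertex that is not a leaf shows that $i\ge1$. Suppose that $i<N/3$, so that $T_2$ has at least $2i+1$ edges.

If $v$ is a leaf of $T_2$, transfer the edge of $T_2$ at $v$ to $T_1$. The new parts have $i+1$ edges and at least $2i\ge i+1$ edges. If $v$ is not a leaf of $T_2$, split $T_2$ at $v$ into two subtrees with at least one edge each, and transfer the smaller one to $T_1$. Again both new parts have more than $i$ edges. Either case contradicts the choice of $i$.
\end{proof}

\begin{lem}\label{lem:sequence}
Let $0<\epsilon<1$ and $C>0$, and put $C':=C/(2^{1-\epsilon}-1)$. Let $f:\Z_{\ge0}\to\R$ satisfy $f(0)=0$, and suppose that $f(n)/n$ is bounded for $n\ge1$.
\begin{enumerate}
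\item If $f(m+n)\ge f(m)+f(n)-C(m+n)^\epsilon$ for all $m,n$, then $f(n)/n$ converges to a limit $L$, and $f(n)\le Ln+C'n^\epsilon$ for all $n$.
\item If in addition $f(m+n)\le f(m)+f(n)+C(m+n)^\epsilon$ for all $m,n$, then $|f(n)-Ln|\le C'n^\epsilon$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
A theorem of de Bruijn and Erd\H{o}s \cite[Theorem 23]{dBE} states the following. If $g(m+n)\le g(m)+g(n)+\varphi(m+n)$ for a positive increasing function $\varphi$ with $\sum_n\varphi(n)/n^2<\infty$, then $g(n)/n$ converges in $[-\infty,\infty)$. Applied to $g=-f$, this gives the limit $L$, which is finite by assumption.

In item (1), the hypothesis with both arguments equal to $2^{k-1}n$ reads
\[
\frac{f(2^kn)}{2^k}-\frac{f(2^{k-1}n)}{2^{k-1}}\ge-Cn^\epsilon\,2^{-k(1-\epsilon)}.
\]
Summing over $k\ge1$ gives $Ln-f(n)\ge-C'n^\epsilon$. In item (2), the same computation with the reverse inequality gives $Ln-f(n)\le C'n^\epsilon$.
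\end{proof}

\begin{thebibliography}{BBMN76}

\bibitem[BBMN76]{BBMN}
B. J. Birch, R. G. Burns, S. Oates Macdonald and P. M. Neumann, \emph{On the orbit-sizes of permutation groups containing elements separating finite subsets}, Bull. Austral. Math. Soc. \textbf{14} (1976), 7--10.

\bibitem[BGT12]{BGT}
E. Breuillard, B. Green and T. Tao, \emph{The structure of approximate groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 115--221.

\bibitem[BNP11]{BNP}
I. Benjamini, A. Nachmias and Y. Peres, \emph{Is the critical percolation probability local?}, Probab. Theory Related Fields \textbf{149} (2011), 261--269.

\bibitem[CMT23]{CMT}
D. Contreras, S. Martineau and V. Tassion, \emph{Locality of percolation for graphs with polynomial growth}, Electron. Commun. Probab. \textbf{28} (2023).

\bibitem[dBE52]{dBE}
N. G. de Bruijn and P. Erd\H{o}s, \emph{Some linear and some quadratic recursion formulas. II}, Indag. Math. \textbf{14} (1952), 152--163.

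\bibitem[EH23]{EH}
P. Easo and T. Hutchcroft, \emph{The critical percolation probability is local}, arXiv:2310.10983.

\bibitem[GL17]{GLsurvey}
G. R. Grimmett and Z. Li, \emph{Self-avoiding walks and connective constants}, arXiv:1704.05884.

\bibitem[GL18]{GL}
G. R. Grimmett and Z. Li, \emph{Locality of connective constants}, Discrete Math. \textbf{341} (2018), 3483--3497.

\bibitem[GP19]{GP}
A. Georgakopoulos and C. Panagiotis, \emph{On the exponential growth rates of lattice animals and interfaces}, arXiv:1908.03426.

\bibitem[JvR92]{JvR}
E. J. Janse van Rensburg, \emph{On the number of trees in $\Z^d$}, J. Phys. A \textbf{25} (1992), 3523--3528.

\bibitem[Kla67]{Klarner}
D. A. Klarner, \emph{Cell growth problems}, Canad. J. Math. \textbf{19} (1967), 851--863.

\bibitem[Kle81]{Klein}
D. J. Klein, \emph{Rigorous results for branched polymer models with excluded volume}, J. Chem. Phys. \textbf{75} (1981), 5186--5189.

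\bibitem[KT02]{KT}
J. Kleinberg and \'E. Tardos, \emph{Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields}, J. ACM \textbf{49} (2002), 616--639.

\bibitem[LP16]{LP}
R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem[Mad95]{Madras}
N. Madras, \emph{A rigorous bound on the critical exponent for the number of lattice trees, animals, and polygons}, J. Stat. Phys. \textbf{78} (1995), 681--699.

\bibitem[MSW88]{MSW}
N. Madras, C. E. Soteros and S. G. Whittington, \emph{Statistics of lattice animals}, J. Phys. A \textbf{21} (1988), 4617--4635.

\bibitem[MT17]{MT}
S. Martineau and V. Tassion, \emph{Locality of percolation for abelian Cayley graphs}, Ann. Probab. \textbf{45} (2017), 1247--1277.

\bibitem[MW10]{MW}
N. Madras and C. C. Wu, \emph{Trees, animals, and percolation on hyperbolic lattices}, Electron. J. Probab. \textbf{15} (2010), 2019--2040.

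\bibitem[TT21]{TT}
R. Tessera and M. C. H. Tointon, \emph{A finitary structure theorem for vertex-transitive graphs of polynomial growth}, Combinatorica \textbf{41} (2021), 263--298.

\end{thebibliography}

\end{document}
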